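\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}

\title{\bf Global gradient flows and prepotentials for $\beta$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-scale renormalization group equations express $\beta$ functions through a metric and a potential, the latter being the scale derivative of a prepotential. That construction is local, it excludes fixed points, and its metric can be degenerate. We solve the global problem. On any open domain of $n\ge2$ couplings, smooth $\beta$ functions with non-degenerate fixed points admit a single-valued prepotential and an everywhere invertible symmetric metric, even in the presence of limit cycles or chaos. Both can be chosen real analytic if the $\beta$ functions are. We determine all indefinite signatures which occur; the only restriction comes from the Jordan forms of the stability matrices. For isolated degenerate fixed points the problem reduces to a local one. For positive metrics we give a necessary and sufficient condition on compact regions.
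\end{abstract}

\section{Introduction}

The renormalization group (RG) flow of $n$ couplings $g_a$ is generated by a vector field $\beta_a(g)=dg_a/dt$ on the space $M$ of couplings. Ellwanger \cite{E} proposed to describe it by $n$ scales $\tau_i(g)$, which are independent functions with $d\tau_i/dt=1$. Any function $P$ of these scales gives a gradient flow
\begin{equation}\label{main}
\eta^{ab}\beta_b=\frac{\partial\Phi}{\partial g_a}\,,\qquad
\Phi=\beta_a\frac{\partial P}{\partial g_a}\,,
\end{equation}
with potential $\Phi$, prepotential $P$ and the symmetric matrix
\begin{equation}\label{hess}
\eta^{ab}=\frac{\partial^2P}{\partial\tau_i\partial\tau_j}
\frac{\partial\tau_i}{\partial g_a}\frac{\partial\tau_j}{\partial g_b}\,.
\end{equation}

This argument has two limitations. First, a function with $d\tau/dt=1$ cannot exist on a compact invariant set. The scales are therefore unavailable at fixed points, and they cannot be single-valued around a limit cycle or on a strange attractor. Second, \eqref{hess} need not be invertible, and it degenerates in both examples of \cite{E}. Invertibility is what makes the global problem non-trivial, since otherwise $\eta=0$, $P=0$ solves \eqref{main}.

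Here we determine when \eqref{main} can be solved on all of $M$. Throughout, $M$ is a connected manifold without boundary of dimension $n\ge2$, and all data are smooth. A \emph{metric} is symmetric and invertible at every point. It has signature $(p,q)$ if it has $p$ positive and $q=n-p$ negative eigenvalues. A \emph{solution} is a metric $\eta$ together with a function $P$ satisfying \eqref{main}. A fixed point is \emph{non-degenerate} if its stability matrix $A=(\partial\beta_a/\partial g_b)$ is invertible. We put
\begin{equation}
\kappa(A)=\tfrac12(n-r)\,,
\end{equation}
where $r$ is the number of Jordan blocks of $A$ with odd size and real eigenvalue. If $A$ is diagonalizable over $\C$, then $\kappa(A)$ counts the pairs of non-real critical exponents.

\begin{theorem}\label{T1}
Let all fixed points be non-degenerate and let $p,q\ge1$. A solution of signature $(p,q)$ exists on $M$ if and only if
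\begin{itemize}
\item[(a)] $M$ is non-compact and carries some metric of signature $(p,q)$, and
\item[(b)] $\kappa(A)\le\min(p,q)$ at every fixed point.
\end{itemize}
If $M$ is open in $\R^n$ and $\beta$ is real analytic, the solution can be chosen real analytic.
\end{theorem}

Condition (a) is automatic for open subsets of $\R^n$, and (b) is automatic for $q=\lfloor n/2\rfloor$. Hence \emph{every} system of $\beta$ functions on such a domain has a global solution on the complement of its degenerate fixed points. For two or three couplings a single negative direction suffices.

Theorem \ref{T1} follows from a local-to-global principle which allows degenerate and non-isolated fixed points. For a closed set $C\subset M$ and a compact set $K$, let $\widehat K$ be the union of $K$ with the relatively compact components of $M\setminus(C\cup K)$. We say that $C$ has the \emph{escape property} if $\widehat\emptyset=\emptyset$ and $\widehat K$ is relatively compact for every $K$. This is Arakelyan's condition from approximation theory. For non-compact $M$ it holds for closed discrete sets and for closed submanifolds of codimension at least two.

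\begin{theorem}\label{T2}
Suppose that the set $Z$ of fixed points has the escape property. Let $\eta_0$ be a metric on $M$ of signature $(p,q)$ with $p,q\ge1$, and let $(\eta_0,P_0)$ satisfy \eqref{main} near $Z$. Then there is a solution of signature $(p,q)$ on $M$ which equals $(\eta_0,P_0)$ near $Z$.
\end{theorem}

Definite metrics behave differently, because \eqref{main} implies $d^2P/dt^2=\beta_a\eta^{ab}\beta_b$ \cite{E}.

\begin{theorem}\label{T3}
Let $K\subset M$ be compact, with only non-degenerate fixed points. A positive definite solution exists near $K$ if and only if $\kappa(A)=0$ at each fixed point in $K$ and no other trajectory stays in $K$ for all $t\in\R$.
\end{theorem}

Gradient formulae in field theory go back to Wallace and Zia \cite{WZ} and to Jack and Osborn \cite{JO}. A symmetric metric has recently been obtained to all orders by Benfatto, Pannell and Stergiou \cite{BPS} and by Reehorst \cite{R}. These results rest on Ward identities and concern formal series around a conformal theory. For general vector fields, B\'arta, Chill and Fa\v sangov\'a \cite{BCF} constructed a positive metric from a given strictly monotonic function away from the fixed points. Brooks and Maas \cite{BM} found the exact conditions for including non-degenerate fixed points. A monotonic function excludes recurrent trajectories from the outset.

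Cycles have been reconciled with gradient flow by means of multivalued potentials \cite{MN,CJZ}, and by an indefinite metric in $O(N)$ models at non-integer $N$ \cite{JKP}. Gradient systems with indefinite metrics also occur in circuit theory \cite{S}. We know of no earlier global existence theorem for general flows, even without the prepotential.

Our tools come from differential topology. We use holonomic approximation \cite{EM} and corrugations of the type introduced by Kuiper and developed by Gromov \cite{K,G}. Singularities are removed to infinity, as in the theory of submersions of open manifolds \cite{Ph}, and trajectories are cut by disjoint transversal discs, as in \cite{W}. Gromov's theorem on open manifolds does not apply directly, since for fixed $\beta$ the equations \eqref{main} are not invariant under diffeomorphisms.

\section{Gradient flow on the whole space of couplings}

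We first solve \eqref{main} at a fixed point. Next we construct $\Phi$ and $\eta$ outside a family of small balls and move these balls to infinity. Finally a reparametrization of the trajectories produces $P$.

We write $vf=df(v)$ for the derivative along a vector field $v$, so that \eqref{main} reads $\eta\beta=d\Phi$, $\Phi=\beta P$. A pair $(\Phi,\eta)$ with $\eta\beta=d\Phi$ and $\eta$ of signature $(p,q)$ is a \emph{gradient structure}. Except in Lemma \ref{Lfix} and Theorem \ref{T3} we assume $p,q\ge1$. ``Near'' means on a neighbourhood, and ``small'' means bounded by a prescribed positive continuous function. A \emph{flow box} has coordinates $(t,y)$ in which $\beta=\partial/\partial t$.

Fix a one-form $\vartheta$ on $M\setminus Z$ with $\vartheta(\beta)=1$. For a one-form $\delta$ vanishing near $Z$, the symmetric tensor
\begin{equation}\label{corr}
\eta'=\eta+\delta\otimes\vartheta+\vartheta\otimes\delta-\delta(\beta)\,\vartheta\otimes\vartheta
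\qquad\text{satisfies}\qquad \eta'\beta=\eta\beta+\delta\,.
\end{equation}
It has the signature of $\eta$ if $\delta$ is small.

Discs are compact and smoothly embedded, of any dimension. Since $n\ge2$, a connected open set stays connected when a family of disjoint discs in it, locally finite in $M$, is removed. The removal does not affect whether the set is relatively compact. Enlarging $K$ by the finitely many discs which meet it, we obtain:
\begin{itemize}
\item[(D)] If $C$ has the escape property, so has its union with a locally finite family of disjoint discs in $M\setminus C$.
\end{itemize}
For non-compact $M$ the empty set has the escape property, because all but finitely many components of $M\setminus K$ lie in a given compact neighbourhood of $K$. We fix compact sets $K_0=\emptyset$, $K_k\subset\Int K_{k+1}$, with union $M$.

\paragraph{Fixed points.}
Differentiating $\eta\beta=d\Phi$ at a fixed point shows that $HA$ is symmetric, where $H$ is the value of $\eta$ there. Such pairs have a canonical form \cite{GLR}. In a suitable basis $A$ has real Jordan form and $H$ is block diagonal, each block being the antidiagonal unit matrix up to a sign. Conversely, $HA$ is symmetric for every choice of the signs. Blocks of even size contribute $0$ to $p-q$, and the $r$ blocks of odd size contribute $\pm1$ each. Thus an invertible symmetric $H$ of signature $(p,q)$ with $HA$ symmetric exists exactly if
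\begin{equation}\label{sig}
\kappa(A)\le\min(p,q)\,.
\end{equation}

The following lemma is a closed-form version of the local construction in \cite{BM}, with a prepotential added.

\begin{lemma}\label{Lfix}
Let $g=0$ be a non-degenerate fixed point, let $H$ be as above, and let $P=\frac14g^THg+O(g^3)$. Near $0$ there is a metric with $\eta(0)=H$ and $\eta\beta=d(\beta P)$. It is analytic if $\beta$ and $P$ are.
\end{lemma}

\begin{proof}
We have $\beta P=\frac12g^THAg+O(g^3)$, hence $d(\beta P)=H\beta+O(g^2)$. The $\beta_a$ are coordinates near $0$. By Taylor's formula the remainder has components $r^{abc}\beta_b\beta_c$, with smooth (or analytic) $r^{abc}=r^{acb}$. Put
\begin{equation}\label{chris}
\eta^{ab}=H^{ab}+\big(r^{abc}+r^{bac}-r^{cab}\big)\beta_c\,.
\end{equation}
This is symmetric, and the last two terms cancel upon contraction with $\beta_b$.
\end{proof}

\paragraph{Complex potentials.}
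Indefinite metrics cannot in general be glued by a partition of unity. Gluing becomes possible once $\Phi$ is the real part of a suitable complex function. A map $f$ to $\C$ is a submersion if $df$ has real rank two everywhere.

\begin{lemma}\label{Lmet}
Let $f=\Phi+i\Theta$ be a submersion with $\beta f\ne0$, and let $\gamma$ be a metric of signature $(p-1,q-1)$ on the bundle $F=\ker df$. The gradient structures $(\Phi,\eta)$ with $\eta|_F=\gamma$ correspond one-to-one to pairs of a vector field $w$ and a real function $c$ such that
\begin{equation}\label{wc}
wf=i\,\beta f\,,\qquad c\,\beta\Phi<(\beta\Theta)^2\,.
\end{equation}
Such pairs exist, and they can be glued by partitions of unity.
\end{lemma}

\begin{proof}
Given $\eta$, the orthogonal complement of $F$ has signature $(1,1)$, contains $\beta$, and is mapped isomorphically to $\C$ by $df$. It contains a unique $w$ with $wf=i\beta f$. With $c=\eta(w,w)$ the Gram matrix of $\beta,w$ is
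\[
\begin{pmatrix}\beta\Phi&-\beta\Theta\\-\beta\Theta&c\end{pmatrix},
\]
and its determinant is negative. Conversely, given \eqref{wc}, the vectors $\beta,w$ span a complement of $F$. Give it this Gram matrix and declare it orthogonal to $F$. The resulting metric has signature $(p,q)$, and $\eta\beta$ agrees with $d\Phi$ on $F$, $\beta$ and $w$. Finally, the conditions \eqref{wc} are convex, and $c=-\beta\Phi$ is always allowed.
\end{proof}

For a covector $\zeta$ let
\begin{equation}
\Delta_\eta(\zeta)=\eta(\beta,\beta)\,\eta^{-1}(\zeta,\zeta)-\zeta(\beta)^2
\end{equation}
be the Gram determinant of $\beta$ and $\eta^{-1}\zeta$. Every non-zero vector lies in a plane of signature $(1,1)$, so $\Delta_\eta$ takes negative values at each point outside $Z$.

We call $\Theta$ a \emph{partner} of a gradient structure if $\Delta_\eta(d\Theta)<0$. In that case $\ker d(\Phi+i\Theta)$ is the orthogonal complement of a $(1,1)$ plane containing $\beta$, so we are in the situation of Lemma \ref{Lmet}. Conversely, $\Theta$ is a partner of every gradient structure in that lemma.

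The next lemma shows that a complex potential can follow any compactly supported deformation of a nowhere vanishing vector field.

\begin{lemma}\label{Lcor}
Let $v_s$, $0\le s\le1$, be a smooth family of nowhere vanishing vector fields on an $n$-manifold $U$, independent of $s$ outside a compact set. Let $f:U\to\C$ be a submersion with $v_0f\ne0$ everywhere. Then there are a submersion $f'$ with $v_1f'\ne0$ everywhere and a bundle isomorphism $\ker df\to\ker df'$. Outside a compact set, $f'=f$ and the isomorphism is the identity.
\end{lemma}

\begin{proof}
Normalize the $v_s$ in an auxiliary Riemannian metric. After subdividing $[0,1]$ it suffices to pass from a unit field $v$ with $vf\ne0$ to a unit field $v'$ with $|v-v'|\le\frac14$. Note that this step size does not depend on $f$.

Let $E$ be the Riemannian orthogonal complement of $\ker df$, and $v'_E$ the component of $v'$ in $E$. Choose $\psi:U\to[0,1]$ with $\psi=1$ where $|v'_E|\le\frac13$ and $\psi=0$ where $|v'_E|\ge\frac12$. Put $e=\psi\,(v-v')f$. Then
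\[
v'f+e=df\big(v'+\psi(v-v')\big)\ne0\,.
\]
Indeed, this equals $vf$ where $\psi=1$, and elsewhere the argument of $df$ has a non-zero component in $E$. The support of $e$ is compact, and $v'\notin E$ on it. Fix a compact neighbourhood $L$ of this support, and let $\epsilon>0$.

Near each point of $\supp e$ there is a real function $u$ with
\begin{equation}\label{u}
v'u>1\,,\qquad \|du|_E\|<\epsilon\,.
\end{equation}
Any open cover of an $n$-manifold has a refinement consisting of $n+1$ families of disjoint open sets. Hence $\supp e$ is covered by open sets $V_0,\dots,V_n\subset L$ which carry functions $u_j$ satisfying \eqref{u}. Choose $\chi_j\ge0$ with compact support in $V_j$ and $\sum\chi_j=1$ on $\supp e$. Put $e_j=\sum_{k\ge j}\chi_ke$, so that $e_0=e$, $e_{n+1}=0$ and $|e_j|\le|e|$.

Starting from $f_0=f$ we construct $f_j$ such that $v'f_j+e_j$ vanishes nowhere. Given $f_j$, set
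\[
a=v'f_j+e_j\,,\qquad b=v'f_j+e_{j+1}\,,\qquad m=1+\max_L|b|\,.
\]
Let $\alpha_0<\pi$ be the first positive zero of the Bessel function $J_0$. Choose $\alpha:U\to[0,\alpha_0]$ with compact support in $V_j$ and equal to $\alpha_0$ on $\supp\chi_j$. The function
\begin{equation}
\Gamma(x,\theta)=m\,\frac{a}{|a|}\Big(\exp(i\alpha\sin\theta)-J_0(\alpha)\Big)
\end{equation}
is periodic in $\theta$ with mean zero, vanishes where $\alpha=0$, and obeys $|\Gamma|\le2m$.

Moreover, $b+\Gamma$ vanishes nowhere. On $\supp\chi_j$ we have $|\Gamma|=m>|b|$. Elsewhere $b=a$, and a zero would require $\exp(i\alpha\sin\theta)=J_0(\alpha)-|a|/m$. The right side is real and less than $1$, which is impossible for $\alpha<\pi$.

For a large constant $\Lambda$ define
\begin{equation}
f_{j+1}=f_j+\frac1{\Lambda\,v'u_j}\int_0^{\Lambda u_j}\Gamma(x,\theta)\,d\theta\,.
\end{equation}
The primitive of $\Gamma$ is periodic in $\theta$ and has compact support in $x$. Therefore, uniformly,
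\[
df_{j+1}=df_j+\Gamma(x,\Lambda u_j)\,\frac{du_j}{v'u_j}+O(1/\Lambda)\,.
\]
For large $\Lambda$ it follows that $v'f_{j+1}+e_{j+1}=b+\Gamma+O(1/\Lambda)$ vanishes nowhere, and that
\[
|v'f_{j+1}|\le|v'f_j|+2m+1\,,\qquad
\|(df_{j+1}-df_j)|_E\|\le(2m+1)\epsilon\,.
\]
The first inequality bounds the $n+1$ successive values of $m$ independently of $\epsilon$. By the second, $f'=f_{n+1}$ satisfies $df'|_E=df|_E+O(\epsilon)$ on $L$, while $f'=f$ outside $L$. For small $\epsilon$ the map $df'|_E$ is invertible. Thus $f'$ is a submersion with $v'f'\ne0$, and projection along $E$ identifies the two kernels.
\end{proof}

\paragraph{Holes.}
Consider a locally finite family of disjoint closed balls without fixed points. Suppose that a gradient structure is defined near the complement of their interiors, and that it has a partner near the boundary of each ball. We then call the balls \emph{holes}.

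\begin{lemma}\label{Lmove}
Let $\Omega$ be a connected open set without fixed points, carrying a gradient structure with a single hole $B\subset\Omega$. By a change inside a compact subset of $\Omega$, the hole can be replaced by an arbitrarily small ball $B'$ around any point $x\in\Omega\setminus B$.
\end{lemma}

\begin{proof}
Join $\partial B$ to $x$ by an embedded arc in $\Omega$ which leaves $B$ transversally and does not return. We first extend the partner $\Theta$ along this arc. At each point the cone $\{\Delta_\eta<0\}$ is the negative set of a quadratic form. It is therefore connected, or it has two components exchanged by $\zeta\to-\zeta$. Cover the arc by consecutive intervals carrying covector fields with $\Delta_\eta<0$, the first of these fields being $d\Theta$. After changing the signs of the later fields if necessary, we can join them within the cone on the overlaps. This gives a field $\zeta$ with $\Delta_\eta(\zeta)<0$ along the whole arc.

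Integrate $\zeta$ along the arc and extend linearly in the normal directions. The result has differential $\zeta$ on the arc. It agrees with $\Theta$ to first order along an initial piece, where we glue the two functions by a cutoff. We obtain a connected neighbourhood $U\subset\Omega$ of $B$ and the arc, and a ball $B_0\subset\Int B$, such that $(\Phi,\eta)$ has a partner $\Theta$ on $U\setminus B_0$. Put $f=\Phi+i\Theta$ and $\gamma=\eta|_{\ker df}$.

Let $B'\subset U$ be a small ball around $x$. Shrinking $B_0$ and sliding it to $x$ gives a compactly supported isotopy $h_s$ of $U$ with $h_0=\mathrm{id}$ and $h_1(B_0)\subset\Int B'$. Choose $\chi:U\to[0,1]$, equal to $0$ near $h_1(B_0)$ and to $1$ near $U\setminus\Int B'$. On $U'=U\setminus h_1(B_0)$ consider
\begin{equation}
v_s(g)=\big((h_{1-s\chi(g)})_*\beta\big)(g)\,.
\end{equation}
These fields vanish nowhere and are independent of $s$ outside a compact subset of $U'$. The submersion $f\circ h_1^{-1}$ has non-zero derivative along $v_0$, and $v_1=\beta$ near $U\setminus\Int B'$.

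Lemma \ref{Lcor} gives a submersion $f'$ with $\beta f'\ne0$ near $U\setminus\Int B'$. Transport $\gamma$ by $h_1$, and then by the isomorphism of that lemma, to a metric $\gamma'$ on $\ker df'$. Outside a compact subset of $U$ we have $(f',\gamma')=(f,\gamma)$. Glue the pair $(w,c)$ of the old metric there to any pair for $f'$. By Lemma \ref{Lmet} this gives a gradient structure with potential $\re f'$ near $U\setminus\Int B'$, equal to the old one outside a compact subset of $U$. The imaginary part of $f'$ is a partner near $\partial B'$.
\end{proof}

\paragraph{The potential.}
We need the relative holonomic approximation theorem of Eliashberg and Mishachev \cite{EM}, for first derivatives of a function.

\begin{quote}
Let $\Sigma_0\subset\Sigma$ be subcomplexes of positive codimension in a smooth triangulation of $M$. Let $\xi$ be a one-form which equals $d\Phi_0$ near $\Sigma_0$. Then there are a diffeomorphism $h$ of $M$ and a function $\Phi$ near $h(\Sigma)$ such that the displacement of $h$ and $d\Phi-\xi$ are arbitrarily small, and $h=\mathrm{id}$, $\Phi=\Phi_0$ near $\Sigma_0$.
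\end{quote}

\begin{lemma}\label{Lpot}
Let $C\supset Z$ have the escape property. Let $\eta_0$ be a metric on $M$ of signature $(p,q)$ with $\eta_0\beta=d\Phi_0$ near $C$. Then there is a gradient structure on $M$ which equals $(\Phi_0,\eta_0)$ near $C$.
\end{lemma}

\begin{proof}
Let $V\supset C$ be an open set on which $\eta_0\beta=d\Phi_0$. Every point outside $C$ has a neighbourhood, with compact closure in $M\setminus C$, on whose closure $\Delta_{\eta_0}(d\Theta)<0$ for some function $\Theta$. Triangulate $M$ so that each $n$-simplex lies in $V$ or in such a neighbourhood. The union $T$ of the $n$-simplices in $V$ is a closed neighbourhood of $C$. The other $n$-simplices $\sigma$ have a locally finite family of neighbourhoods $V_\sigma$ of the above kind, with functions $\Theta_\sigma$.

Apply holonomic approximation to $\xi=\eta_0\beta$, the $(n-1)$-skeleton $\Sigma$, and $\Sigma_0=\Sigma\cap T$. We may assume $h(\sigma)\subset V_\sigma$. The simplices of $T$ are preserved, since $h$ is the identity near their boundaries. Extend $\Phi$ by $\Phi_0$ over $T$, and obtain $\eta$ from $\eta_0$ by \eqref{corr} with $\delta=d\Phi-\eta_0\beta$. For small $\delta$ this is a gradient structure near $T\cup h(\Sigma)$, and $\Theta_\sigma$ is a partner on its domain within $V_\sigma$. A sufficiently large ball in the interior of each $h(\sigma)$ is then a hole. We have a gradient structure on $M$ with holes, none of which meets $C$.

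Form the sets $\widehat K_k$ with respect to $C$. Suppose that no hole meets $\widehat K_k$, as is true for $k=0$. Only finitely many holes meet $\widehat K_{k+1}$. Each of them lies in a component of $M\setminus(C\cup K_k)$ which is not relatively compact. Removing all other holes from this component leaves a connected open set $\Omega$, again not relatively compact. By Lemma \ref{Lmove} the hole can be moved within $\Omega$ off $\widehat K_{k+1}$.

After finitely many moves no hole meets $\widehat K_{k+1}$, and the structure has changed only on a compact set disjoint from $C\cup K_k$. As $k\to\infty$ it therefore becomes stationary on every compact set. The limit has no holes and is unchanged near $C$.
\end{proof}

\paragraph{The prepotential.}
A general potential is not of the form $\beta P$; for instance, its integral over a cycle need not vanish. We will prescribe $\Phi$ on enough transversal discs to correct all such integrals by a change of speed along the trajectories. This requires a suitable neighbourhood of $Z$.

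\begin{lemma}\label{LN}
If $Z$ has the escape property, every open $V\supset Z$ contains a closed neighbourhood $N$ of $Z$ which has the escape property and whose boundary meets each compact piece of trajectory in finitely many points.
\end{lemma}

\begin{proof}
Call a \emph{cell} an open round ball in the coordinates of a flow box, with closure inside the box. Cover $M\setminus V$ by a locally finite family of cells, and form $\widehat K_k$ with respect to $Z$. For each of these cells take the largest $k$ such that it misses $\widehat K_k$. It can be joined to a cell missing $\widehat K_{k+1}$ by a finite chain of overlapping cells in $M\setminus(Z\cup K_k)$. Repeating this gives an infinite chain.

Any $K_j$ meets only finitely many of the chains, and only finitely many cells of each. Hence the complement $N$ of all the cells is a closed neighbourhood of $Z$ in $V$. Every cell is connected to infinity by the tail of its chain, and for all but finitely many cells this tail misses $K_j$. This gives the escape property. Finally, $\partial N$ lies in a locally finite union of round spheres, and a straight line meets a sphere at most twice.
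\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may take $P_0$ to be defined on $M$. Let \eqref{main} hold for $(\eta_0,P_0)$ on an open set $V\supset Z$, and take $N$ from Lemma \ref{LN}.

\emph{Step 1: a partition of unity.} Choose a locally finite sequence of compact flow boxes $Q_i=[0,\ell_i]\times D_i$ with $\ell_i\le1$. Choose also $\psi_i(y)\ge0$ with compact support in $\Int D_i$, and $k_i(t)\ge0$ smooth on $\R$ and positive exactly on $(0,\ell_i)$. We arrange that the sets $\{\psi_ik_i>0\}$ cover $M\setminus\Int N$. Let $\varphi\ge0$ be positive exactly on $\Int N$. Dividing $\varphi$ and $k_i$ by $\varphi+\sum_j\psi_jk_j$ gives functions $\chi_0$ and $\omega_i$ with
\begin{equation}\label{pu}
\chi_0+\sum_i\psi_i\omega_i=1\,.
\end{equation}
A \emph{segment} of $Q_i$ will be a line $[0,\ell_i]\times\{y\}$ with $y\in\supp\psi_i$. The function $\omega_i$ is positive in the interior of each segment.

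We may assume that $\Phi_0=\beta P_0$ is constant on no segment. Indeed, outside $Z$ the equations $\beta^2P_0=\dots=\beta^{n+2}P_0=0$ are $n+1$ independent conditions on the jet of $P_0$. By Thom's transversality theorem they have no common solution in $\bigcup Q_i$ after a $C^2$-small change of $P_0$ away from $Z$. Correcting $\eta_0$ by \eqref{corr} preserves \eqref{main} on $V$. On each segment the mean
\begin{equation}
\mu_i(y)=\int\omega_i\Phi_0\,dt\Big/\int\omega_i\,dt
\end{equation}
then lies strictly between the minimum and the maximum of $\Phi_0$.

\emph{Step 2: transversal discs.} Treat the boxes in turn. Each segment of $Q_i$ meets $\partial N$ and the previously chosen discs in finitely many points. It therefore has another interior point at which $\Phi_0>\mu_i$. A small disc $\{t=t_0\}$ through that point misses $\partial N$ and the earlier discs, and $\Phi_0>\mu_i$ on it. Finitely many such discs meet all segments of $Q_i$, and small shifts of their levels $t_0$ make them disjoint. Do the same for $\Phi_0<\mu_i$.

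Each disc lies in $N$ or is disjoint from it. By (D), the union $C$ of $N$ and all the discs has the escape property. Near $N$ we keep $(\Phi_0,\eta_0)$. Near a disc outside $N$ we use the gradient structure
\[
\Phi_1=\Phi_0(t_0,y)+t-t_0\,,\qquad
\eta_1=d\Phi_1\otimes d\Phi_1+\sum_{j=1}^{n-1}\pm\,dy_j\otimes dy_j\,,
\]
with $p-1$ plus signs. The discs are contractible and the space of forms of signature $(p,q)$ is connected, so $\eta_0$ can be deformed near these discs to agree with $\eta_1$. Lemma \ref{Lpot} gives a gradient structure $(\Phi,\eta)$ on $M$, equal to $(\Phi_0,\eta_0)$ near $N$, with $\Phi=\Phi_0$ on all the discs. On every segment, therefore,
\begin{equation}\label{range}
\min\Phi<\mu_i(y)<\max\Phi\,.
\end{equation}

\emph{Step 3: a change of speed.} Consider the mean of $\Phi$ on a segment with the weight $\exp(\lambda\Phi)\omega_i$. Its derivative with respect to $\lambda$ is a positive variance, and it tends to $\max\Phi$ and $\min\Phi$ as $\lambda\to\pm\infty$. By \eqref{range} it equals $\mu_i(y)$ for a unique $\lambda_i(y)$, which is smooth near $\supp\psi_i$ by the implicit function theorem. With a normalization $\nu_i(y)$, the weight $\omega_i'=\exp(\lambda_i\Phi+\nu_i)\,\omega_i$ satisfies
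\begin{equation}\label{mom}
\int\omega_i'\,dt=\int\omega_i\,dt\,,\qquad
\int\omega_i'\Phi\,dt=\int\omega_i\Phi_0\,dt\,.
\end{equation}
Define $\rho=\chi_0+\sum_i\psi_i\omega_i'$, which is positive, and
\begin{equation}
S=\sum_i\psi_i\int_0^t(\omega_i'-\omega_i)\,dt'\,,\qquad
P_1=P_0+\sum_i\psi_i\int_0^t(\omega_i'\Phi-\omega_i\Phi_0)\,dt'\,.
\end{equation}
By \eqref{mom} each term of the sums extends smoothly by zero outside its box. From \eqref{pu} and $\chi_0\Phi_0=\chi_0\Phi$ we find
\begin{equation}\label{rho}
1+\beta S=\rho\,,\qquad \beta P_1=\rho\,\Phi\,.
\end{equation}

\emph{Step 4: removing the factor $\rho$.} Let $h(x)$ be the point reached from $x$ after the RG time $S(x)$. To see that it exists, parametrize the trajectory so that $x$ has time $0$. Let $[-t_-,t_+]$ be the union of its current passages through the boxes containing $x$. Since $\omega_i'\ge0$ and $\sum\psi_i\omega_i\le1$, we have $S(x)\ge-t_-$. Replacing $\int_0^t$ by $-\int_t^{\ell_i}$ gives $S(x)\le t_+$ in the same way. Thus $|S|\le1$, and $h(x)$ equals $x$ or lies in a box containing $x$.

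On a trajectory $h$ acts by $t\mapsto t+S$, with derivative $\rho>0$. This map is onto the whole interval of existence. At an infinite end this follows from $|S|\le1$. At a finite end the trajectory leaves every compact set, and so does its image, because the boxes are compact and locally finite. On a cycle the map commutes with the period. Hence $h$ is bijective. Its differential is that of the flow composed with $1+\beta\otimes dS$, whose determinant is $\rho$. So $h$ is a diffeomorphism, and $h^*\beta=\beta/\rho$.

By \eqref{rho}, the pair $(\rho\eta,P_1)$ solves \eqref{main} for the vector field $\beta/\rho$. Therefore
\begin{equation}
\big(h_*(\rho\eta),\;P_1\circ h^{-1}\big)
\end{equation}
solves \eqref{main} for $\beta$. A neighbourhood of $Z$ meets no box, and there this pair is the original $(\eta_0,P_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Condition (b) is necessary by \eqref{sig}. If $M$ were compact, $\Phi$ would attain its extrema at fixed points, where $\Phi=\beta P=0$. Then $\Phi$ and $\beta$ would vanish identically, contrary to non-degeneracy. So (a) is necessary as well.

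Conversely, \eqref{sig} and Lemma \ref{Lfix} give solutions of signature $(p,q)$ near the fixed points. The metric in (a) can be deformed to agree with them there. The set $Z$ is closed and discrete, so it has the escape property by (D), and Theorem \ref{T2} gives a smooth solution $(\eta,P)$.

Now let $M\subset\R^n$ and let $\beta$ be analytic. We use two classical results. Coherent real analytic sheaves on $M$ have vanishing first cohomology (Theorem B \cite{Ca}). A smooth function on $M$ differs from a suitable analytic one by a function which is small together with its first two derivatives \cite{Wh}.

Theorem B, applied to the cube of the ideal generated by the $\beta_a$, gives an analytic function with the same second-order Taylor polynomials as $P$ on $Z$. Its difference from $P$ has the form $R^{abc}\beta_a\beta_b\beta_c$ with smooth $R^{abc}$. Replacing the $R^{abc}$ by analytic approximations turns $P$ into an analytic $P'$. The components of $d(\beta P')-d(\beta P)$ have the form $r^{abc}\beta_b\beta_c$ with small $r^{abc}$. Adding to $\eta$ the correction term in \eqref{chris} gives a smooth solution $(\eta',P')$ of the same signature.

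The linear equation $X\beta=d(\beta P')$ has local analytic symmetric solutions $X$, by Lemma \ref{Lfix} on $Z$ and by \eqref{corr} elsewhere. The kernel of $X\mapsto X\beta$ is a coherent sheaf, so Theorem B gives a global analytic symmetric solution $X$. The matrix $Y=\eta'-X$ annihilates $\beta$. It vanishes on $Z$, since $YA=0$ there. Cutting it off near $Z$ is therefore a small change, after which
\[
Y=\Pi W\Pi\,,\qquad \Pi=|\beta|^2\mathbf 1-\beta\beta^T\,,\qquad W=Y/|\beta|^4\,,
\]
with $W$ smooth. For an analytic symmetric $W'$ close to $W$, the matrix $X+\Pi W'\Pi$ is close to $\eta'$ and has the same signature. Since $\Pi\beta=0$, it forms an analytic solution together with $P'$.
\end{proof}

\paragraph{Positive metrics.}
It remains to treat the definite case.

\begin{proof}[Proof of Theorem \ref{T3}]
The condition $\kappa=0$ is necessary by \eqref{sig}. For positive $\eta$ the function $P$ is strictly convex along any non-constant trajectory, so it cannot be bounded for all $t\in\R$. This proves necessity.

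Conversely, take the positive solutions of Lemma \ref{Lfix} near the finitely many fixed points in $K$, and extend their prepotentials to a function $P_0$ on $M$. The set $K'=\{x\in K\setminus Z:\beta^2P_0\le0\}$ is compact. The trajectory of any $x\in K'$ reaches a point outside $K$, say at a time $t_1>0$; negative times are treated alike. Thicken an embedded piece of it to a flow box with $-\epsilon\le t\le t_1+\epsilon$ and $x=(0,0)$, whose part $t\ge t_1-\epsilon$ lies outside $K$.

Choose $Q_x=\psi(y)k(t)$ with support inside the box, such that $\psi\ge0$, $\psi(0)k''(0)>0$, and $k''\ge0$ for $t\le t_1-\epsilon$. Then $\beta^2Q_x$ is non-negative on $K$ and positive near $x$. Adding a large multiple of a finite sum of such functions to $P_0$ gives a function $P$ with $\beta^2P>0$ on $K\setminus Z$. It equals $P_0$ near the fixed points.

Put $\Phi=\beta P$. Near a point of $K\setminus Z$ the metric
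\begin{equation}\label{pos}
\eta=\frac{d\Phi\otimes d\Phi}{\beta\Phi}+\sum_jdy_j\otimes dy_j
\end{equation}
is positive and satisfies $\eta\beta=d\Phi$. As in \cite{BCF,BM}, a partition of unity glues these metrics to those at the fixed points.
\end{proof}

\section{Examples}

We begin with the two systems studied in \cite{E}. For three gauge couplings at two loops,
\begin{equation}
\beta_a=g_a^2\Big(b_{a0}+\sum_cb_{ac}g_c\Big)\,,\qquad g_a>0\,.
\end{equation}
The diagonal metric of \cite{E} solves \eqref{main} to the order considered. For the Standard Model coefficients its entry $\eta^{22}=1+(b_{12}g_1^3+b_{32}g_3^3)/(3b_{20}g_2^2)$ has zeros at arbitrarily weak coupling, because $b_{20}<0<b_{12},b_{32}$. At a fixed point inside the octant the stability matrix is $A_{ac}=g_a^2b_{ac}$. If there is no such point, or if $\det(b_{ac})\ne0$, Theorem \ref{T1} gives an exact analytic solution of signature $(2,1)$ on the whole octant. In the Standard Model $\beta_1>0$ throughout the octant, so Theorem \ref{T3} also gives a positive solution near every compact subset.

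For the Yukawa and quartic couplings at one loop,
\begin{equation}
\beta_1=a_1g_1^2\,,\qquad\beta_2=b_1g_2^2+b_2g_1g_2+b_3g_1^2\,,\qquad g_1>0\,,
\end{equation}
with $a_1\ne0$. The metric of \cite{E} degenerates on the invariant rays $\beta_2=a_1g_1g_2$. Here $P=g_1$ is strictly convex along the flow, and a variant of \eqref{pos} gives the global positive solution
\[
\Phi=a_1g_1^2\,,\qquad \eta=\frac{2}{g_1}\,dg_1^2+(\beta_2\,dg_1-\beta_1\,dg_2)^2\,.
\]

Next we consider limit cycles. Put $z=g_1+ig_2$ and $s=|z|^2$, and let
\begin{equation}
\frac{dz}{dt}=\lambda(s)\,z
\end{equation}
with a complex function $\lambda$ satisfying $s|\lambda'|<\frac12|\lambda|$. Take $P=\frac12\re z^2$, so that $\Phi=\re(\lambda z^2)$. The Euclidean gradient of $\Phi$ is
\[
2\partial_{\bar z}\Phi=\lambda'z^3+s\bar\lambda'\bar z+2\bar\lambda\bar z\,.
\]
A real symmetric matrix acts on $\C$ by $u\mapsto cu+a\bar u$ with real $c$, and has determinant $c^2-|a|^2$. Substitution shows that
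\begin{equation}
c=2\re\frac{\lambda'z^2}{\lambda}\,,\qquad
a=2+\frac{s\bar\lambda'}{\bar\lambda}\Big(1-\frac{\lambda}{\bar\lambda}\Big)
\end{equation}
solves \eqref{main}. Since $|c|<1<|a|$, this metric has signature $(1,1)$ on the whole plane. The choice $\lambda=\sin\log(1+s)+3i$ has infinitely many limit cycles.

As a chaotic example take the Lorenz system \cite{L}, which was discussed as a model for RG flows in \cite{MN}:
\begin{equation}
\beta=\big(10(g_2-g_1),\;28g_1-g_2-g_1g_3,\;g_1g_2-\tfrac83g_3\big)\,.
\end{equation}
It has $\det A=720$ at the origin and $\det A=-1440$ at its other two fixed points. By Theorem \ref{T1} it is a gradient flow on all of $\R^3$, with an analytic metric of signature $(2,1)$ and an analytic prepotential. It has bounded non-constant trajectories, so Theorem \ref{T3} shows that the negative direction is needed.

Finally, degenerate fixed points can be true obstructions. Let $\beta=(g_2^2,g_3^2,g_1^2)$ and $H=\eta(0)$. To lowest order, the closedness of $\eta\beta$ requires
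\[
H^{11}g_2=H^{23}g_1\,,\qquad H^{22}g_3=H^{31}g_2\,,\qquad H^{33}g_1=H^{12}g_3
\]
for all $g$, so $H=0$. No solution exists near the origin, although one exists on $\R^3\setminus\{0\}$. Thus the non-degeneracy assumption in Theorem \ref{T1} cannot be dropped.

\section{Conclusions}

The gradient formula and the prepotential of the multi-scale approach exist globally, with an invertible metric, although the scales $\tau_i$ in general do not. The Hessian expression \eqref{hess} refers to these scales and has to be given up together with them. On an open domain with non-degenerate fixed points, the stability matrices alone determine the possible indefinite signatures. If the flow has a non-constant trajectory confined to a compact set, definite signatures are excluded and Theorem \ref{T1} lists all possibilities.

Without positivity, therefore, a gradient formula places no restriction on the dynamics away from isolated fixed points. Its content lies in the regularity of the metric at those points and, in field theory, in the relation of the metric to correlation functions. The metrics constructed here are far from unique, and we claim no such relation for them.

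Two problems are not settled. Theorem \ref{T2} reduces the case of an isolated degenerate fixed point, such as a free theory with marginal couplings, to a local question, but does not answer that question. Theorem \ref{T3} concerns compact regions, and positivity on an entire non-compact domain may involve further conditions at infinity.

\end{document}
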